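\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\theoremstyle{remark}
\newtheorem{remarks}[proposition]{Remarks}

\newcommand{\can}{{\rm can}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Vv}{\mathcal{V}}
\def\Cog{\underline{\Cc}}
\def\ot{\otimes}
\def\ul{\underline}

\begin{document}
\title[The fundamental theorem for Hopf categories]
{A short proof of the fundamental theorem for Hopf categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the fundamental theorem of Batista, Caenepeel and
Vercruysse for Hopf categories over a braided monoidal category. Convolution with
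the identity matches coinvariant morphisms with colinear morphisms, and the Yoneda
Lemma then identifies a Hopf module with the cofree comodule on its coinvariants.
We also show that one of the conditions on the canonical maps can be dropped.
\end{abstract}
\maketitle

\section*{Introduction}
Hopf categories are to Hopf algebras what groupoids are to groups. They were
introduced by Batista, Caenepeel and Vercruysse \cite{BCV}, over an arbitrary braided
monoidal category $\Vv$. The fundamental theorem \cite[Theorem 9.2]{BCV} says that,
for a category enriched in the coalgebras of $\Vv$, it is the same to have an antipode,
to have only free Hopf modules, and to have invertible canonical maps.

The decomposition of Hopf modules over a Hopf algebra is due to Larson and Sweedler
\cite{LS,Sweedler}; braided versions are in \cite{Lyubashenko,BD,Takeuchi}. There are
two usual ways to prove it. In the first, one builds a projection onto the coinvariants
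from the antipode, writes down an inverse for the counit of the adjunction, and
computes the two composites. This is done in \cite{BD}, and in \cite{BCV}, where it
rests on the anti-comultiplicativity of the antipode. In the second, one inverts the
Galois maps and then applies a descent or comonadicity theorem, see
\cite{MW,BLV,AC,BL}, and \cite{Bruguieres,CF} for many-object versions.

Our argument uses neither a projection nor descent, and no property of the antipode
other than its two axioms. Here is the idea, for a Hopf module $M$ over an ordinary
Hopf algebra $H$. Take any $H$-comodule $Q$. The antipode tells us that every linear
map $h:\ Q\to M$ has the form $h(v)=f(v_{[0]})v_{[1]}$ for a unique $f$. For the
diagonal action on $M\ot H$, we have
$$\rho(h(v))=\rho(f(v_{[0]}))\cdot v_{[1]}\quad{\rm and}\quad
h(v_{[0]})\ot v_{[1]}=(f(v_{[0]})\ot 1)\cdot v_{[1]}.$$
The same uniqueness, now in $M\ot H$, shows that $h$ is colinear if and only if $f$
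takes coinvariant values. Thus $\Hom^H(Q,M)\cong\Hom(Q,M^{{\rm co}H})$, which is the
universal property of the cofree comodule $M^{{\rm co}H}\ot H$. This works
unchanged with a braiding and many objects, and the formulas behind it also give the
other implications.

The tools are classical. Cancelling a convolution invertible map is a familiar device
from \cite{Sweedler} and from the theory of cleft extensions \cite{DT}. The translation
between canonical maps and convolution is also well known; a braided one-object
version is \cite[Proposition 1.4]{BFS}. The Hopf module used to test the canonical
maps is the one from \cite{BCV}. What we contribute is the use of the universal
property above in place of the projection or the descent theorem.

Section~\ref{se:1} contains the definitions and, to keep the paper self-contained,
proofs of the standard facts about them. Section~\ref{se:2} sets up convolution, and
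the theorem is proved in Section~\ref{se:3}. No result of \cite{BCV} is assumed.

\section{Preliminary results on Hopf modules}\label{se:1}
Throughout, $(\Vv,\ot,k,c)$ is a strict braided monoidal category with equalizers.
The identity of an object $V$ is written $V$, and we omit the indices of a structure
morphism when its domain determines them.

We fix a $\Cog(\Vv)$-category $A$ with class of objects $X$. So we have coalgebras
$(A_{x,y},\Delta,\varepsilon)$ in $\Vv$, and coalgebra morphisms
$m:\ A_{x,y}\ot A_{y,z}\to A_{x,z}$ and $\eta_x:\ k\to A_{x,x}$ that are associative
and unital. $A$ is a Hopf $\Vv$-category if there are morphisms
$S_{x,y}:\ A_{x,y}\to A_{y,x}$ with
\begin{equation}\label{eq:antipode}
m\circ(A_{x,y}\ot S_{x,y})\circ\Delta=\eta_x\circ\varepsilon,\quad
m\circ(S_{x,y}\ot A_{x,y})\circ\Delta=\eta_y\circ\varepsilon.
\end{equation}

By a \emph{row} we mean a family $P=(P_y)_{y\in X}$ in $\Vv$ with an associative and
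unital action $\psi:\ P_y\ot A_{y,z}\to P_z$. An example is
$A_{x,-}=(A_{x,y})_{y\in X}$. A family of morphisms $P_y\to P'_y$ is \emph{linear}
if it commutes with the actions. For two rows $P$ and $P'$, put
$(P\bullet P')_y=P_y\ot P'_y$, with the diagonal action
$$\psi^{P\bullet P'}=(\psi\ot\psi)\circ(P_y\ot c_{P'_y,A_{y,z}}\ot A_{y,z})\circ
(P_y\ot P'_y\ot\Delta).$$
The multiplicativity of $\Delta$ means that $\Delta:\ A_{x,-}\to A_{x,-}\bullet A_{x,-}$
is linear.

\begin{definition}\label{de:Hopf}
A Hopf module $M$ is a family of rows $M_{x,-}$, $x\in X$, with a right
$A_{x,y}$-comodule structure $\rho$ on each $M_{x,y}$, such that every
$\rho:\ M_{x,-}\to M_{x,-}\bullet A_{x,-}$ is linear. With the linear and colinear
families as morphisms, Hopf modules form the category $\Vv(X)^A_A$.
\end{definition}

Written out, the linearity of $\rho$ is the compatibility relation
$$\rho\circ\psi=(\psi\ot m)\circ(M_{x,y}\ot c\ot A_{y,z})\circ(\rho\ot\Delta)$$
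used in \cite[Section 9]{BCV}. Our first lemma is the usual fact that modules over a
bialgebra can be tensored.

\begin{lemma}\label{le:diagonal}
The product $P\bullet P'$ of two rows is a row, tensor products of linear families are
linear, and $(P\bullet P')\bullet P''=P\bullet(P'\bullet P'')$. In particular, each row
$P$ gives a Hopf module $P\bullet A$, with rows $P\bullet A_{x,-}$ and coactions
$P_y\ot\Delta$.
\end{lemma}

\begin{proof}
The action is unital because $\Delta\circ\eta_y=\eta_y\ot\eta_y$, and the second claim
is the naturality of $c$. Write $U=P'_y$, $W=P''_y$, $B=A_{y,z}$ and $B'=A_{z,u}$.
By the multiplicativity of $\Delta$ and the naturality of $c$, both sides of the
associative law for $P\bullet P'$ have the form
$$(\psi^2\ot\psi^2)\circ(P_y\ot\beta\ot B')\circ(P_y\ot U\ot\Delta\ot\Delta),$$
where $\psi^2$ is the iterated action. The two values of $\beta$ are the two sides of
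$$(B\ot c_{U\ot B,B'})\circ(c_{U,B}\ot B\ot B')
=(c_{U,B\ot B'}\ot B)\circ(U\ot B\ot c_{B,B'}).$$
Likewise, by coassociativity, both actions on the triple product have the form
$(\psi\ot\psi\ot\psi)\circ(P_y\ot\beta\ot B)\circ(P_y\ot U\ot W\ot\Delta^2)$, where
$\Delta^2=(\Delta\ot B)\circ\Delta$, and now the values of $\beta$ are the two sides of
$$(c_{U,B}\ot B\ot W)\circ(U\ot c_{W,B\ot B})
=(B\ot U\ot c_{W,B})\circ(c_{U\ot W,B}\ot B).$$
Both equalities follow by applying one hexagon axiom to each side. Finally,
$P\ot\Delta:\ P\bullet A_{x,-}\to (P\bullet A_{x,-})\bullet A_{x,-}$ is linear because
$\Delta$ is.
\end{proof}

Let $\Dd(X)$ be the category of families $N=(N_x)_{x\in X}$ in $\Vv$. The free Hopf
module on $N$ is $F(N)_{x,y}=N_x\ot A_{x,y}$, with action $N_x\ot m$ and coaction
$N_x\ot\Delta$. For a Hopf module $M$, call $f:\ V\to M_{x,x}$ \emph{coinvariant} if
$\rho\circ f=f\ot\eta_x$. The universal coinvariant morphism
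$i:\ G(M)_x\to M_{x,x}$ is the equalizer of $\rho$ and $M_{x,x}\ot\eta_x$. This defines
functors $F:\ \Dd(X)\to\Vv(X)^A_A$ and $G:\ \Vv(X)^A_A\to\Dd(X)$.

\begin{proposition}\label{pr:adjunction}
\begin{enumerate}
\item $F$ is left adjoint to $G$, with counit
$$\xi^M_{x,y}=\psi\circ(i\ot A_{x,y}):\ G(M)_x\ot A_{x,y}\to M_{x,y}.$$
\item If $M_{x,x}=V\ot A_{x,x}$, with coaction $V\ot\Delta$, then $V\ot\eta_x$ is a
universal coinvariant morphism. In particular, the unit of the adjunction is invertible.
\end{enumerate}
\end{proposition}

\begin{proof}
1) For any row $P$, linear families $\varphi:\ N_x\ot A_{x,-}\to P$ correspond to
morphisms $g:\ N_x\to P_x$, through $g=\varphi_x\circ(N_x\ot\eta_x)$ and
$\varphi_y=\psi\circ(g\ot A_{x,y})$. Take $P=M_{x,-}$. The linear families
$\rho\circ\varphi$ and $(\varphi\ot A_{x,-})\circ(N_x\ot\Delta)$ then correspond to
$\rho\circ g$ and $g\ot\eta_x$. So $\varphi$ is colinear if and only if $g$ is
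coinvariant. This gives the adjunction, and the counit is the case $g=i$.

2) $V\ot\eta_x$ is coinvariant, and has left inverse $V\ot\varepsilon$. If
$(V\ot\Delta)\circ f=f\ot\eta_x$, then applying $V\ot\varepsilon\ot A_{x,x}$ gives
$f=(V\ot\eta_x)\circ(V\ot\varepsilon)\circ f$. The unit is invertible because it is the
factorization of $N_x\ot\eta_x$ through $i$.
\end{proof}

\section{Convolution and canonical maps}\label{se:2}
Let $C$ be a coalgebra in $\Vv$ and $(Q,q)$ a right $C$-comodule. The comodule
$V\ot C$, with coaction $V\ot\Delta$, is cofree: we have a bijection
\begin{equation}\label{eq:cofree}
\Hom(Q,V)\to\Hom^C(Q,V\ot C),\quad f\mapsto f^\sharp=(f\ot C)\circ q,
\end{equation}
with inverse $h\mapsto(V\ot\varepsilon)\circ h$. Note that a morphism $h$ from $Q$ to a
comodule with coaction $\rho$ is colinear if and only if $\rho\circ h=h^\sharp$.

For a row $P$ and morphisms $f:\ Q\to P_u$ and $g:\ C\to A_{u,v}$, put
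$$f*g=\psi\circ(f\ot g)\circ q:\ Q\to P_v.$$
For $Q=C$ and $P=A_{z,-}$, this is the usual convolution. With
$e_u=\eta_u\circ\varepsilon:\ C\to A_{u,u}$, the (co)associativity and (co)unit laws give
$$(f*g)*g'=f*(g*g'),\quad f*e_u=f,\quad e_u*g=g.$$
Also $\varphi\circ(f*g)=(\varphi\circ f)*g$ whenever $\varphi$ is linear.

Now fix $x,y\in X$, take $C=A_{x,y}$, and let $\iota:\ C\to A_{x,y}$ be the identity.
The axioms \eqref{eq:antipode} become
$$\iota*S_{x,y}=e_x,\quad S_{x,y}*\iota=e_y.$$
The canonical map of a row $P$ is the colinear morphism
$$\can^P=\psi^\sharp=(\psi\ot C)\circ(P_x\ot\Delta):\ P_x\ot C\to P_y\ot C.$$
For $P=A_{z,-}$, it is the map
$\can^z_{x,y}:\ A_{z,x}\ot A_{x,y}\to A_{z,y}\ot A_{x,y}$ of \cite{BCV}.

\begin{lemma}\label{le:key}
For every row $P$ and every $f:\ Q\to P_x$, we have
\begin{align}
\can^P\circ f^\sharp&=(f*\iota)^\sharp;\label{eq:a}\\
\psi^{P\bullet A_{x,-}}\circ(P_x\ot\eta_x\ot C)&=\can^P;\label{eq:b}\\
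(f\ot\eta_x)*\iota&=(f*\iota)^\sharp.\label{eq:c}
\end{align}
On the left of \eqref{eq:c}, convolution is taken in the row $P\bullet A_{x,-}$.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:a} are colinear, and both become $f*\iota$ after we apply
$P_y\ot\varepsilon$. Formula \eqref{eq:b} follows from
$c\circ(\eta_x\ot C)=C\ot\eta_x$ and $m\circ(\eta_x\ot C)=C$. To get \eqref{eq:c},
precompose \eqref{eq:b} with $f^\sharp$ and use \eqref{eq:a}.
\end{proof}

\section{The fundamental theorem}\label{se:3}

\begin{theorem}[{\cite[Theorem 9.2]{BCV}}]\label{th:main}
Suppose that $\Vv$ is strict braided monoidal and has equalizers, and that $A$ is a
$\Cog(\Vv)$-category with class of objects $X$. Then these conditions are equivalent:
\begin{enumerate}
\item $A$ is a Hopf $\Vv$-category;
\item the adjunction $(F,G)$ is an equivalence between $\Dd(X)$ and $\Vv(X)^A_A$;
\item $G$ is fully faithful;
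\item for all $x,y,z\in X$, $\can^z_{x,y}$ is invertible;
\item for all $x,y\in X$, $\can^x_{x,y}$ is left invertible and $\can^y_{x,y}$ is invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
$\ul{(2)\Rightarrow(3)}$ and $\ul{(4)\Rightarrow(5)}$ are trivial. For the other
implications, fix $x,y\in X$, and let $C=A_{x,y}$.

\medskip\noindent
$\ul{(1)\Rightarrow(2)}$. By Proposition~\ref{pr:adjunction}, we only have to show that
$\xi^M_{x,y}$ is invertible for every Hopf module $M$. Let $Q$ be a $C$-comodule. For
every row $P$, the map
\begin{equation}\label{eq:bijection}
-*\iota:\ \Hom(Q,P_x)\to\Hom(Q,P_y)
\end{equation}
is bijective, with inverse $-*S_{x,y}$. For $f:\ Q\to M_{x,x}$, the linearity of $\rho$
and \eqref{eq:c} give
$$\rho\circ(f*\iota)=(\rho\circ f)*\iota\quad{\rm and}\quad
(f*\iota)^\sharp=(f\ot\eta_x)*\iota.$$
As \eqref{eq:bijection} is injective for $P=M_{x,-}\bullet A_{x,-}$, we see that
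$f*\iota$ is colinear if and only if $f$ is coinvariant. So \eqref{eq:bijection} for
$P=M_{x,-}$ restricts to a bijection
$$\Hom(Q,G(M)_x)\to\Hom^C(Q,M_{x,y}),\quad
g\mapsto(i\circ g)*\iota=\xi^M_{x,y}\circ g^\sharp.$$
In view of \eqref{eq:cofree}, composition with the colinear morphism $\xi^M_{x,y}$ is a
bijection $\Hom^C(Q,G(M)_x\ot C)\to\Hom^C(Q,M_{x,y})$ for every $Q$. By the Yoneda
Lemma, $\xi^M_{x,y}$ is invertible.

\medskip\noindent
$\ul{(3)\Rightarrow(4)}$. A right adjoint is fully faithful if and only if the counit is
invertible \cite[IV.3]{MacLane}. Take $M=A_{z,-}\bullet A$. By
Proposition~\ref{pr:adjunction}(2), there is an isomorphism $t:\ A_{z,x}\to G(M)_x$
with $i\circ t=A_{z,x}\ot\eta_x$. By \eqref{eq:b},
$\can^z_{x,y}=\xi^M_{x,y}\circ(t\ot C)$, and this is invertible.

\medskip\noindent
$\ul{(5)\Rightarrow(1)}$. Take $Q=C$. By \eqref{eq:a}, the bijection \eqref{eq:cofree}
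turns composition with $\can^z_{x,y}$ into the map
$$-*\iota:\ \Hom(C,A_{z,x})\to\Hom(C,A_{z,y}).$$
For $z=y$ this map is bijective, since $\can^y_{x,y}$ is an isomorphism of comodules.
Hence there is $S_{x,y}$ with $S_{x,y}*\iota=e_y$. For $z=x$ it is injective, and
$$(\iota*S_{x,y})*\iota=\iota*e_y=e_x*\iota,$$
so $\iota*S_{x,y}=e_x$.
\end{proof}

\begin{remarks}
1) The question whether $-\ot C:\ \Vv\to\Vv$ preserves the equalizer $G(M)_x$ never comes
up. We compare $G(M)_x\ot C$ with $M_{x,y}$ in the category of $C$-comodules, and as a
functor into that category $-\ot C$ is a right adjoint.

2) The classical formulas come out as consequences. Take $Q=M_{x,y}$ in the proof of
$(1)\Rightarrow(2)$. The identity of $M_{x,y}$ is colinear, so
$\psi\circ(M_{x,y}\ot S_{x,y})\circ\rho$ is coinvariant, say equal to $i\circ g$. Then
$g$ is the usual projection onto the coinvariants, and $g^\sharp$ is the inverse of
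$\xi^M_{x,y}$.
\end{remarks}

We end with a sharpening of the theorem that we have not seen in the literature: the
first half of condition (5) follows from the second.

\begin{proposition}\label{pr:half}
If $\can^y_{x,y}$ is invertible for all $x,y\in X$, then $A$ is a Hopf $\Vv$-category.
\end{proposition}

\begin{proof}
The proof of $(5)\Rightarrow(1)$ provides morphisms $S_{x,y}$ with
$S_{x,y}*\iota=e_y$, and for $x=y$ it shows that $S_{x,x}$ is an antipode for the
bialgebra $A_{x,x}$. Put $C=A_{x,y}$ and $D=A_{y,x}$, and consider convolution over the
coalgebra $C\ot D$. The projections $p=C\ot\varepsilon$ and $p'=\varepsilon\ot D$
satisfy $p*p'=m:\ C\ot D\to A_{x,x}$. As $m$ is a coalgebra morphism, it has convolution
inverse $S_{x,x}\circ m$, so $p$ has a right convolution inverse. As $p$ is a coalgebra
morphism, it has left convolution inverse $S_{x,y}\circ p$. This left inverse is
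therefore two-sided, which means that
$$(\iota*S_{x,y})\circ p=e_x\circ p.$$
Applying $\varepsilon$ to $S_{x,y}*\iota=e_y$ gives $\varepsilon\circ S_{x,y}=\varepsilon$.
Hence $(C\ot S_{x,y})\circ\Delta$ is a section of $p$, and $\iota*S_{x,y}=e_x$.
\end{proof}

\end{document}
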